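\documentclass[11pt,reqno]{amsart}

\usepackage{geometry}
\usepackage{lmodern}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\db}{\bar\partial}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Sing}{Sing}

\begin{document}

\title{On the Jacobian Locus and Double Points of Rank Four on Theta Divisors for $g\geq 5$}
\author{Claude}
\date{Autonomous unpublished manuscript}

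\begin{abstract}
Every singular point of the theta divisor of a Jacobian has a Hessian of rank at most four. We prove that one such point characterizes Jacobians locally: a small deformation of a general Jacobian which keeps a singular point of rank at most four near a chosen general singular point is again a Jacobian. We also prove that for $g\geq5$ this fails if the position of the point is left free. This answers a question of Grushevsky and Salvati Manni and strengthens the theorem of Andreotti and Mayer.
\end{abstract}

\maketitle

\section{Introduction}

We first recall the setting of the Andreotti--Mayer approach to the Schottky problem \cite{AM}. A point $\tau$ of the Siegel upper half-space $\cH_g$ defines a principally polarized abelian variety, whose theta divisor $\Theta_\tau$ is the zero locus of the Riemann theta function $\theta(\tau,\cdot)$. Let $\pi:\cX_g\to\cA_g$ be the universal family, taken with level $(4,8)$ structure so that the base is smooth and the divisors $\Theta_\tau$ form a family. The \emph{rank} of a singular point of $\Theta_\tau$ is the rank of the Hessian of $\theta$ there. The singular points of rank at most $r$ form a closed subscheme $\cS^r\subset\cX_g$. Let $\cJ\subset\cA_g$ be the locus of Jacobians of non-hyperelliptic curves, and let $\cS_J\subset\pi^{-1}(\cJ)$ be the set of singular points of their theta divisors. Then $\cS_J\subset\cS^4$. Writing $I_2(C)$ for the space of quadrics containing a canonical curve $C$, our main result is as follows.

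\begin{theorem}\label{main}
Let $g\geq5$. The closure of $\cS_J$ is a generically reduced irreducible component of $\cS^4$, of dimension $4g-7$. More precisely, let $\tau$ be a period matrix of a general curve $C$, and let $z$ be a general singular point of $\Theta_\tau$.
\begin{enumerate}
\item There are neighborhoods $U\subset\cH_g$ of $\tau$ and $U'\subset\CC^g$ of $z$ such that $\tau'\in U$ is the period matrix of a curve if and only if $\Theta_{\tau'}$ has a singular point of rank at most four in $U'$.
\item The Hessian of $\theta$ at $z$, together with its first and second partial derivatives in local coordinates on $\Sing\Theta_\tau$, is a basis of $I_2(C)$.
\end{enumerate}
\end{theorem}

It is essential to keep track of the singular point.

\begin{theorem}\label{forget}
Let $g\geq5$. Then $\overline{\cJ}$ is not an irreducible component of $\pi(\cS^4)$. It is strictly contained in the image of a component of $\cS^4$ whose general point has rank exactly four.
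\end{theorem}

One way of keeping track of the point is to make it a torsion point, and this gives equations in $\tau$ alone. For $a,b\in\mathbb Q^g$, let $Z_{a,b}\subset\cH_g$ be defined by the vanishing at $z=0$ of the theta function $\theta[a,b](\tau,z)$ with characteristic $(a,b)$, of its gradient, and of the $5\times5$ minors of its Hessian.

\begin{theorem}\label{torsion}
Let $g\geq5$. For every sufficiently large $N$ there is a characteristic $(a,b)$ of exact order $N$ modulo $\mathbb Z^{2g}$ such that $Z_{a,b}$ has a generically reduced irreducible component of dimension $3g-7$ contained in the closure of the Jacobian locus. The union of all such components, over all rational characteristics, is dense in that closure for the Euclidean topology.
\end{theorem}

Andreotti and Mayer \cite{AM} proved that $\overline\cJ$ is a component of the locus where $\dim\Sing\Theta\geq g-4$. Grushevsky and Salvati Manni \cite[\S3]{GSM1} proposed replacing this condition by a bound on the rank at a single point, and raised two questions. The first concerns points of order two, where the rank for a Jacobian is at most three. They settled it for $g=4$ in \cite{GSM1}, Agostini and Chua \cite{AC} settled it for $g=5$, and it is proved for all $g$ in \cite{GSM2} that Jacobians with a vanishing theta-null form a component of the corresponding rank three locus. The second asks whether the rank at singular points which are not of order two can be used to characterize the whole Jacobian locus locally. For $g=4$ the rank condition is empty and the answer follows from \cite{Be}. For $g=5$ it is a single equation, and the assertions about components in Theorems \ref{main} and \ref{forget} follow from the dimension counts of Farkas, Grushevsky, Salvati Manni and Verra \cite[\S2]{FGSV}. To our knowledge the question was open for $g\geq6$, and it is the one answered here. Theorem \ref{main}(2) also sharpens, for a general curve, the theorem of \cite{AM} and Green \cite{Gr} that the Hessians at all the singular points together span $I_2(C)$.

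The argument runs as follows. As in \cite{AM,CG}, the heat equation identifies a tangent vector to $\cH_g$ with a second order differential operator $D$. At a point of rank four of $\Sigma=\Sing\Theta_\tau$, the tangent space to $\cS^4$ is governed by the map
\[
\rho:\Sym^2\CC^g\longrightarrow\cO_{\Sigma,z}/\mathfrak m_z^3,\qquad D\longmapsto D\theta|_\Sigma .
\]
The target has dimension $\binom{g-2}{2}$, which is the codimension of $\cJ$. So it suffices to find one point where $\rho$ is surjective.

We find it near a curve with a base-point-free vanishing theta-null. There the Hessian has rank three, and on its kernel the quartic term of $\theta$ is the square of a nondegenerate quadratic form $q$. After rescaling, the singular loci of the nearby Jacobians converge to the affine quadric $q=1$, and suitable functions $D\theta$ converge to the even polynomials of degree at most two. The limit of $\rho$ is then visibly surjective. The technique of proving maximal rank by rescaling at a vanishing theta-null was used for the superperiod map by Donagi and Noja \cite{DN} and by Shen \cite{Sh}, who combines it with restriction to the vertex of the rank three quadric and a Schur complement. We also use Lemmas 4.3 and 4.7 of \cite{Sh}. In genus four, a normal form for $\theta$ at such a point was found by Smith and Varley \cite{SV}.

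\section{The rank loci and their tangent spaces}

\subsection{The theta function and the heat equation}
We use the same symbols for subsets of $\cA_g$ and $\cX_g$ and for their preimages in $\cH_g$ and $\cH_g\times\CC^g$. The function
\[
\theta(\tau,z)=\sum_{m\in\mathbb Z^g}\exp\left(\pi i\,m^T\tau m+2\pi i\,m^Tz\right)
\]
is even in $z$. The scheme $\cS^r$ is defined by $\theta$, its first derivatives in $z$, and the minors of size $r+1$ of its Hessian in $z$. We identify a tangent vector $\dot\tau\in\Sym^2\CC^g$ to $\cH_g$ with the operator
\[
D=\frac1{4\pi i}\sum_{j,k}\dot\tau_{jk}\frac{\partial^2}{\partial z_j\partial z_k},
\]
and write $\partial_D$ for the derivative in $\tau$ in this direction. The heat equation says that $\partial_D\theta=D\theta$.

\subsection{The residual function}\label{residual}
Let $p=(\tau_1,z_1)$ be a singular point of rank exactly $r$. Choose affine coordinates $(x,y)\in\CC^r\times\CC^{g-r}$ centered at $z_1$ such that the kernel of the Hessian is $\{x=0\}$. The block $\theta_{xx}$ is invertible, so near $p$ the equations $\theta_x=0$ have a unique holomorphic solution $x=\xi(\tau,y)$. The \emph{residual function} is
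\[
\varphi(\tau,y)=\theta(\tau,\xi(\tau,y),y).
\]
By the chain rule,
\begin{equation}\label{chain}
\varphi_y=\theta_y,\qquad
\varphi_{yy}=\theta_{yy}-\theta_{yx}\theta_{xx}^{-1}\theta_{xy},\qquad
\partial_D\varphi=D\theta,
\end{equation}
where the right sides are evaluated at $x=\xi$. Thus $\varphi_{yy}$ is the Schur complement of $\theta_{xx}$ in the Hessian. Along $x=\xi$ the Hessian has rank $r+\operatorname{rank}\varphi_{yy}$, and its minors of size $r+1$ generate the same ideal as the entries of $\varphi_{yy}$. Therefore, as a scheme near $p$,
\begin{equation}\label{equations}
\cS^r=\{x=\xi(\tau,y),\ F(\tau,y)=0\},\qquad F=(\varphi,\varphi_y,\varphi_{yy}).
\end{equation}
The map $F$ has $\binom{g-r+2}{2}$ components.

\begin{lemma}\label{tangent}
Suppose that $\Sigma=\Sing\Theta_{\tau_1}$, with its reduced structure, has dimension $g-r$ at $z_1$. Then $\Sigma$ is smooth at $z_1$. Let
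\[
\rho_p:\Sym^2\CC^g\longrightarrow\cO_{\Sigma,z_1}/\mathfrak m_{z_1}^3,\qquad D\longmapsto D\theta|_\Sigma.
\]
In the coordinates $(\tau,y)$ we have $T_p\cS^r=\ker\rho_p\oplus\CC^{g-r}$. If $\rho_p$ is surjective, then $\cS^r$ is smooth at $p$.
\end{lemma}

\begin{proof}
The germ of $\Sigma$ lies in the graph $x=\xi(\tau_1,y)$, which is smooth of the same dimension. Hence they coincide, $y$ is a system of coordinates on $\Sigma$, and $\varphi(\tau_1,\cdot)$ vanishes identically. It follows that $F_y(p)=0$. By \eqref{chain}, $\partial_DF(p)$ is the $2$-jet of $D\theta|_\Sigma$. Both assertions now follow from \eqref{equations}.
\end{proof}

\subsection{Singular points on Jacobians}
From now on $g\geq5$. We use the following standard facts.

\begin{enumerate}
\item[(J1)] The locus $\cJ$ is smooth, irreducible and locally closed of dimension $3g-3$, and is locally identified with the Kuranishi space of a curve $C$. The linear forms on $\CC^g$ are identified with $V=H^0(K_C)$, the coordinates corresponding to the normalized differentials $\omega_1,\dots,\omega_g$. Up to a constant, the codifferential of $\cJ\subset\cH_g$ is the multiplication map $\Sym^2V\to H^0(K_C^2)$, with kernel $I_2(C)$. See \cite{OS} and \cite[Ch.~XI]{ACG}.

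\item[(J2)] For any curve, $\Theta$ is a translate of the reduced divisor $W_{g-1}$, and its multiplicity at a line bundle $A$ is $h^0(A)$. If $h^0(A)=2$, the tangent cone at $A$ is $\det(s_it_j)\in\Sym^2V$, where $s_i$ and $t_j$ are bases of $H^0(A)$ and $H^0(K_C\otimes A^{-1})$. In particular it has rank four exactly when the four products $s_it_j$ are independent. For a non-hyperelliptic curve, $\Sing\Theta=W^1_{g-1}$ has pure dimension $g-4$. See \cite{Ke} and \cite[Ch.~VI]{ACGH}.

\item[(J3)] Near a point of $\cJ\times\CC^g$ where $h^0=m\geq1$, the function $\theta$ is the determinant of a holomorphic $m\times m$ matrix on $\cJ\times\CC^g$ whose corank at every point equals $h^0$. See \cite[Ch.~IV]{ACGH} and \cite[Ch.~XXI]{ACG}.

\item[(J4)] For a general curve, the Petri map $H^0(A)\otimes H^0(K_C\otimes A^{-1})\to V$ is injective for all $A$, the variety $W^1_{g-1}$ is irreducible, and $W^2_{g-1}$ has dimension $g-9$, being empty for $g<9$. See \cite{Gi,FL}.
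\end{enumerate}

By (J3), every component of $\cS_J$ has codimension at most four in $\pi^{-1}(\cJ)$. By (J2), every component therefore has dimension $4g-7$ and dominates $\cJ$. By (J4), $\cS_J\subset\cX_g$ is irreducible. At a point of rank four, the four entries of the matrix in (J3) have independent differentials in $z$, and $\cS_J$ is their zero set. So $\cS_J$ is smooth there and $\cS_J\to\cJ$ is a submersion.

We call a point $p\in\cS_J$ \emph{regular} if it has rank four and $\rho_p$ is surjective.

\begin{lemma}\label{regular}
Let $p=(\tau,z)\in\cS_J$ have rank four. Then $T_\tau\cJ\subset\ker\rho_p$, and the following are equivalent:
\begin{enumerate}
\item $p$ is regular;
\item $\ker\rho_p=T_\tau\cJ$;
\item $\dim T_p\cS^4\leq4g-7$;
\item near $p$, the scheme $\cS^4$ equals the smooth variety $\cS_J$.
\end{enumerate}
The regular points form a Zariski open subset of $\cS_J$.
\end{lemma}

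\begin{proof}
The subspace $T_p\cS_J\subset T_p\cS^4$ maps onto $T_\tau\cJ$, so Lemma \ref{tangent} gives the inclusion. The target of $\rho_p$ has dimension
\[
\binom{g-2}{2}=\frac{g(g+1)}2-(3g-3).
\]
With Lemma \ref{tangent}, this shows that (1), (2) and (3) are equivalent. If they hold, then $\cS^4$ is smooth of dimension $4g-7$ at $p$ and contains $\cS_J$, which gives (4). Clearly (4) implies (3). Finally, having rank four and condition (3) are both Zariski open on $\cS_J$.
\end{proof}

\section{Preliminaries}\label{prelim}

In this section we describe $\theta$ near a vanishing theta-null. Fix a non-hyperelliptic curve $C$ of genus $g$ with a theta characteristic $L$ such that $h^0(L)=2$ and $|L|$ is base-point-free. A general point of the theta-null divisor has these properties; see \cite{Te} and \cite[Lemma 4.7]{Sh}. The symplectic group acts transitively on even characteristics, so we may choose the period matrix $\tau_0$ of $C$ in such a way that $L$ corresponds to $z=0$. Put $p_0=(\tau_0,0)$.

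Let $s_1,s_2$ be a basis of $H^0(L)$. Since $s_1/s_2$ is nonconstant, the subspace
\[
W=\langle s_1^2,\ s_1s_2,\ s_2^2\rangle\subset V
\]
has dimension three. Let $Y\subset\CC^g=V^*$ be its annihilator, and put $n=\dim Y=g-3$. We represent elements of $V^*\cong H^1(\cO_C)$ by harmonic $(0,1)$-forms. Products of such forms with two sections of $L$ are regarded as $(1,1)$-forms.

For $y\in Y$, the $L$-valued forms $ys_1$ and $ys_2$ pair to zero with $H^0(L)$. By Serre duality there are smooth sections $u_1,u_2$ of $L$ with $\db u_j=ys_j$. The $(1,0)$-form
\[
\eta_y=s_1u_2-s_2u_1
\]
is holomorphic. Changing the $u_j$ by holomorphic sections changes $\eta_y$ by an element of $W$, and every element of $W$ arises in this way. Hence
\[
B(y',y)=\int_Cy'\eta_y
\]
is a well defined bilinear form on $Y$.

\begin{lemma}\label{form}
The form $B$ is symmetric and nondegenerate. The matrix $\left(\int_Cys_iu_j\right)_{i,j}$ is skew-symmetric, with $(1,2)$ entry $\frac12B(y,y)$.
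\end{lemma}

\begin{proof}
Let $\db u_i'=y's_i$. Stokes' theorem applied to the $(1,0)$-form $u_i'u_j$ gives
\[
\int_Cy's_iu_j=-\int_Cys_ju_i'.
\]
This proves that $B$ is symmetric, and for $y'=y$ it proves the last assertion.

Suppose that $B(y',y)=0$ for all $y'\in Y$. Then $\eta_y\in W$, so we can choose the $u_j$ with $s_1u_2=s_2u_1$. Since $s_1$ and $s_2$ have no common zero, the quotients $u_1/s_1$ and $u_2/s_2$ glue to a smooth function $f$ on $C$. Then $y=\db f$. As $y$ is harmonic, $y=0$.
\end{proof}

This form controls the quartic term of $\theta$. We compute that term by the standard Dolbeault expansion of the cohomology of nearby line bundles, as in \cite{GL}.

\begin{lemma}\label{quartic}
There are linear coordinates $(x,y)\in\CC^3\times\CC^n$, with $x_1,x_2,x_3$ a basis of $W$, in which
\[
\theta(\tau_0,x,y)=x_1^2+x_2^2+x_3^2+\theta_4(x,y)+O(|z|^6),
\]
where $\theta_4$ is a quartic form with
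\[
\theta_4(0,y)=q(y)^2,\qquad q(y)=y_1^2+\dots+y_n^2.
\]
\end{lemma}

\begin{proof}
Up to a constant rescaling of $z$, the line bundle corresponding to $z$ is $L$ with the operator $\db+z$. Let $H$ denote harmonic projection, and let $G$ be the Green operator from $L$-valued $(0,1)$-forms to sections of $L$, so that $\db G=1-H$ and $G\db=1-H$. The equation $(\db+z)u=0$ is equivalent to the pair of conditions
\[
u+G(zu)\in H^0(L),\qquad H(zu)=0.
\]
The second says that $\int_Czs_iu=0$ for $i=1,2$. For small $z$, the operator $1+Gz$ is invertible on a Sobolev completion, with inverse holomorphic in $z$. The space of solutions is therefore isomorphic to the kernel of the holomorphic $2\times2$ matrix
\[
R_{ij}(z)=\int_Czs_i\,(1+Gz)^{-1}s_j=\int_Czs_is_j-\int_Czs_i\,G(zs_j)+O(|z|^3).
\]
Thus $\det R$ vanishes on the reduced divisor $\Theta_{\tau_0}$, and $\det R=f\cdot\theta(\tau_0,\cdot)$ for some holomorphic germ $f$. The quadratic part of $\det R$ is
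\[
Q_0=s_1^2\cdot s_2^2-(s_1s_2)\cdot(s_1s_2)\in\Sym^2V,
\]
which has rank three and kernel $Y$. Since $\theta(\tau_0,\cdot)$ vanishes to order two at $0$, the germ $f$ is a unit.

For $y\in Y$ the linear part of $R(y)$ vanishes, and we may take $u_j=G(ys_j)$. Lemma \ref{form} gives
\[
\det R(y)=\tfrac14B(y,y)^2+O(|y|^5).
\]
So the quadratic term of $\theta$ is a nonzero multiple of $Q_0$, and the restriction of its quartic term to $Y$ is a nonzero multiple of $B(y,y)^2$. Terms of odd degree vanish because $\theta$ is even. It remains to diagonalize the two nondegenerate forms.
\end{proof}

Let $\xi$ and $\varphi$ be as in \S\ref{residual}, for the point $p_0$ and these coordinates. By uniqueness, $\xi$ is odd in $y$, so $\varphi$ is even in $y$ for every $\tau$. Lemma \ref{quartic} gives
\begin{equation}\label{central}
\xi(\tau,0)=0,\qquad\xi(\tau_0,y)=O(|y|^3),\qquad\varphi(\tau_0,y)=q(y)^2+O(|y|^6).
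\end{equation}
We next show that $\varphi$ is a square along the whole Jacobian locus.

\begin{theorem}\label{square}
There is a holomorphic germ $P(\tau,y)$ on $\cJ\times\CC^n$ at $(\tau_0,0)$, even in $y$, such that
\[
\varphi|_{\cJ\times\CC^n}=P^2,\qquad P(\tau_0,y)=q(y)+O(|y|^4).
\]
Near $p_0$ we have $\cS_J=\{\tau\in\cJ,\ x=\xi,\ P=0\}$, and a point of this set has rank four if and only if $P_y\neq0$.
\end{theorem}

\begin{proof}
By (J3), $\theta=\det M$ on $\cJ\times\CC^g$ near $p_0$, where $M$ is a $2\times2$ matrix with $M(p_0)=0$. The determinant is a nondegenerate quadratic form on the space of $2\times2$ matrices, and its pullback by the linear map $M_z(p_0)$ is $x_1^2+x_2^2+x_3^2$. Hence the image of $M_z(p_0)$ is a nondegenerate subspace of dimension three, and its kernel is $Y$. Write $M$ in an orthonormal basis whose first three vectors span this image. We obtain
\[
\theta=v_1^2+v_2^2+v_3^2+k^2,
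\]
where $v_1,v_2,v_3,k$ vanish at $p_0$, the matrix $v_x(p_0)$ is invertible, and $k_z(p_0)=0$.

Take $(\tau,v,y)$ as coordinates. Then $k_v(p_0)=0$. The graph $x=\xi$ is the critical locus of $\theta$ along the fibers of $(\tau,y)$, so it is given by $v_i=-kk_{v_i}$ for $i=1,2,3$. On this graph
\[
\theta=k^2\left(1+k_{v_1}^2+k_{v_2}^2+k_{v_3}^2\right).
\]
The second factor is a unit and has a holomorphic square root. Thus $\varphi=P^2$ for some $P$.

By \eqref{central}, we can choose the sign of $P$ so that $P(\tau_0,y)=q(y)+O(|y|^3)$. Since $P^2$ is even in $y$ and the local ring is a domain, $P$ is either even or odd. Its leading term at $\tau_0$ shows that it is even. Finally, $\varphi=\varphi_y=0$ is equivalent to $P=0$, and at such a point $\varphi_{yy}=2P_yP_y^T$. The remaining assertions follow from \eqref{chain}.
\end{proof}

We now let $\tau$ move in all directions. Let $E=\CC\oplus\Sym^2Y^*$ be the space of even polynomials in $y$ of degree at most two. For $\tau$ near $\tau_0$, define
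\[
\ell_\tau:\Sym^2\CC^g\longrightarrow E
\]
by sending $D$ to the Taylor polynomial of order two of $\partial_D\varphi(\tau,\cdot)$ at $y=0$.

\begin{lemma}\label{onto}
The map $\ell_{\tau_0}$ is surjective, and it restricts to an isomorphism $\Sym^2Y\to\Sym^2Y^*$.
\end{lemma}

\begin{proof}
By \eqref{chain} and \eqref{central},
\[
\ell_{\tau_0}(D)=D(x_1^2+x_2^2+x_3^2)+(D\theta_4)(0,y).
\]
Let $D=\sum\alpha_{ij}\partial_{y_i}\partial_{y_j}$, with $\alpha$ a symmetric matrix. Then
\[
\ell_{\tau_0}(D)=D(q^2)=y^T\bigl(4\operatorname{tr}(\alpha)I+8\alpha\bigr)y.
\]
The matrix on the right has trace $(4n+8)\operatorname{tr}\alpha$. If it vanishes, then $\operatorname{tr}\alpha=0$ and hence $\alpha=0$. This proves the second assertion. The first follows because $\ell_{\tau_0}(\partial_{x_1}^2)$ has constant term $2$.
\end{proof}

For $\tau\in\cJ$ near $\tau_0$, put $c(\tau)=P(\tau,0)$. Then $c(\tau)^2=\theta(\tau,0)$.

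\begin{corollary}\label{dc}
There is a vector $D_0\in T_{\tau_0}\cJ\cap\Sym^2Y$ with $dc(D_0)\neq0$.
\end{corollary}

\begin{proof}
The space $\Sym^2Y$ is the annihilator of $W\cdot V\subset\Sym^2V$. The latter has dimension $3g-3$ and contains $Q_0\in I_2(C)$. Its image in $H^0(K_C^2)$ is therefore a proper subspace; it is in fact a hyperplane by \cite[Lemma 4.3]{Sh}. By (J1), there is a nonzero $D_0\in T_{\tau_0}\cJ\cap\Sym^2Y$. Differentiating $\varphi=P^2$ along $D_0$ gives $\ell_{\tau_0}(D_0)=2\,dc(D_0)\,q$, and this is nonzero by Lemma \ref{onto}.
\end{proof}

\begin{remark}
By Lemma \ref{onto}, the scheme $\{\tau:(\tau,0)\in\cS^3\}$ is smooth of dimension $3g-4$ at $\tau_0$. It contains the hypersurface $\{c=0\}$ of $\cJ$, so the two agree near $\tau_0$. This is a pointwise form, at every base-point-free semicanonical pencil, of the component theorem of \cite{GSM2}, which was proved there by expanding near diagonal period matrices.
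\end{remark}

\section{The Jacobian locus and double points of rank four}

By Lemma \ref{regular}, Theorem \ref{main} comes down to the existence of one regular point. We keep the notation of Section \ref{prelim} and produce such points close to $p_0$.

\begin{theorem}\label{exists}
For every $\tau\in\cJ$ sufficiently close to $\tau_0$ with $c(\tau)\neq0$, there is a regular point of $\cS_J$ over $\tau$.
\end{theorem}

\begin{proof}
Consider the following monomials in $E$:
\begin{equation}\label{monomials}
1,\qquad y_iy_n\quad(i<n),\qquad y_iy_j\quad(i\leq j<n).
\end{equation}
By Lemma \ref{onto}, $\ell_\tau$ has a right inverse depending holomorphically on $\tau$ near $\tau_0$. For each $h$ in \eqref{monomials} we can thus choose $D_h(\tau)$, holomorphic in $\tau$, such that
\[
\psi_h(\tau,y):=(D_h(\tau)\theta)(\tau,\xi(\tau,y),y)=h(y)+O(|y|^4).
\]
There is no cubic term because $\psi_h$ is even in $y$.

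Expand $P=c(\tau)+P_2(\tau,y)+P_4(\tau,y)+\cdots$ into homogeneous parts in $y$, and introduce the rescaled functions
\begin{align*}
\widetilde P(\tau,\epsilon,w)&=-1+P_2(\tau,w)+\epsilon^2P_4(\tau,w)+\epsilon^4P_6(\tau,w)+\cdots,\\
\widetilde\psi_h(\tau,\epsilon,w)&=\epsilon^{-\deg h}\,\psi_h(\tau,\epsilon w).
\end{align*}
They are holomorphic for $|w|<2$ and $(\tau,\epsilon)\in\cJ\times\CC$ near $(\tau_0,0)$, and
\[
\widetilde P(\tau_0,0,w)=q(w)-1,\qquad\widetilde\psi_h(\tau_0,0,w)=h(w).
\]
Moreover,
\begin{equation}\label{rescale}
P(\tau,\epsilon w)=\epsilon^2\widetilde P(\tau,\epsilon,w)\qquad\text{whenever }\epsilon^2=-c(\tau).
\end{equation}

Write $w=(w',w_n)$. The derivative $\widetilde P_{w_n}$ equals $2$ at $\tau=\tau_0$, $\epsilon=0$, $w=(0,1)$. Near this point the zero set of $\widetilde P$ is therefore a graph $w_n=\gamma(\tau,\epsilon,w')$, with
\[
\gamma(\tau_0,0,w')=\sqrt{1-w_1^2-\dots-w_{n-1}^2}=1+O(|w'|^2).
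\]
Consider the $2$-jets at $w'=0$ of the functions $\widetilde\psi_h(\tau,\epsilon,w',\gamma)$, for $h$ in \eqref{monomials}. At $(\tau,\epsilon)=(\tau_0,0)$ they are
\[
1,\qquad w_i\quad(i<n),\qquad w_iw_j\quad(i\leq j<n).
\]
These form a basis of the space of $2$-jets in $n-1=g-4$ variables. By continuity, the jets form a basis for all $(\tau,\epsilon)$ near $(\tau_0,0)$.

Now take $\tau$ as in the statement, and choose $\epsilon\neq0$ with $\epsilon^2=-c(\tau)$. By \eqref{rescale} and Theorem \ref{square}, the formulas
\[
y=\epsilon\,(w',\gamma(\tau,\epsilon,w')),\qquad x=\xi(\tau,y)
\]
parametrize an open subset of $\Sigma=\Sing\Theta_\tau$. Its points have rank four, since $P_{y_n}=\epsilon\widetilde P_{w_n}\neq0$. In the coordinates $w'$, the function $D_h(\tau)\theta|_\Sigma$ equals $\epsilon^{\deg h}\widetilde\psi_h(\tau,\epsilon,w',\gamma)$. Hence $\rho_p$ is surjective at the point $p$ given by $w'=0$.
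\end{proof}

We can now deduce the main theorem.

\begin{proof}[Proof of Theorem \ref{main}]
By Corollary \ref{dc}, $c$ is not identically zero, so Theorem \ref{exists} provides a regular point. Since $\cS_J$ is irreducible, the regular points form a dense Zariski open subset of it. By Lemma \ref{regular}, $\cS^4$ coincides with the smooth variety $\cS_J$ near each of them. Thus $\overline{\cS_J}$ is a generically reduced component of $\cS^4$. Moreover, for a general curve, the general singular point $p=(\tau,z)$ is regular.

Choose $U$ and $U'$ such that $U$ contains no hyperelliptic period matrix and $\cS^4=\cS_J$ in $U\times U'$. Since $\cS_J\to\cJ$ is a submersion at $p$, we can shrink $U$ so that every point of $\cJ\cap U$ lifts to $\cS_J\cap(U\times U')$. This proves (1).

The quadrics in (2), viewed as linear forms on $\Sym^2\CC^g$, are the components of $\rho_p$ up to nonzero constants. They are independent because $\rho_p$ is surjective. They span the annihilator of $\ker\rho_p=T_\tau\cJ$, which is $I_2(C)$ by (J1).
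\end{proof}

Theorem \ref{forget} needs two lemmas about the points which are not regular.

\begin{lemma}\label{irregular}
For a general curve, $\Sigma=\Sing\Theta$ contains a point of rank four which is not regular.
\end{lemma}

\begin{proof}
By (J2) and (J4), all points of $\Sigma^\circ=W^1_{g-1}\setminus W^2_{g-1}$ have rank four, and so $\Sigma^\circ$ is smooth. Intersecting $\Sigma$ with $g-5$ general very ample divisors gives a complete curve $\Gamma$. It misses $W^2_{g-1}$, so $\Gamma\subset\Sigma^\circ$.

Since $\theta$ and its first derivatives vanish on $\Sigma$, each $D\theta|_\Sigma$ is a section of $\cO_\Sigma(\Theta)$. By Lemma \ref{regular}, the maps $\rho_p$ define a morphism
\[
\left(\Sym^2\CC^g/T_\tau\cJ\right)\otimes\cO_{\Sigma^\circ}\longrightarrow J^2\bigl(\cO_{\Sigma^\circ}(\Theta)\bigr)
\]
to the bundle of $2$-jets. Both bundles have rank $e=\binom{g-2}{2}$. The jet bundle is filtered with quotients $\Sym^j\Omega^1_{\Sigma^\circ}\otimes\cO(\Theta)$ for $j=0,1,2$, so the determinant of the morphism is a section of
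\[
\cO_{\Sigma^\circ}(e\Theta)\otimes K_{\Sigma^\circ}^{\otimes(g-2)}.
\]
Here $\Theta$ is ample, and $K_{\Sigma^\circ}$ is globally generated because $\Sigma^\circ$ lies in an abelian variety. This line bundle has positive degree on $\Gamma$. Hence the determinant vanishes at some point of $\Gamma$, and that point is not regular.
\end{proof}

\begin{lemma}\label{second}
A point $p\in\cS_J$ of rank four which is not regular lies on a component of $\cS^4$ other than $\overline{\cS_J}$.
\end{lemma}

\begin{proof}
Suppose not. Since $\cS_J$ is locally closed, the support of $\cS^4$ near $p$ is then $\cS_J$. By \eqref{equations}, $\cS^4$ is defined near $p$ by $\binom{g-2}2$ equations in a manifold of dimension
\[
\frac{g(g+1)}2+g-4=(4g-7)+\binom{g-2}2.
\]
So it is a local complete intersection, and has no embedded components near $p$. It is generically reduced there by Theorem \ref{main}, hence reduced. Thus $\cS^4=\cS_J$ as schemes near $p$, and $p$ is regular by Lemma \ref{regular}. This is a contradiction.
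\end{proof}

\begin{proof}[Proof of Theorem \ref{forget}]
Consider the finitely many components of $\cS^4$, other than $\overline{\cS_J}$, which contain a point of rank four. Their images in $\cA_g$ are closed because $\pi$ is proper. By Lemmas \ref{irregular} and \ref{second}, the union of these images contains the general Jacobian. Since $\cJ$ is irreducible, one of the components, say $\cT$, satisfies $\overline\cJ\subset\pi(\cT)$. The general point of $\cT$ has rank four.

If $\pi(\cT)=\overline\cJ$, then $\cT\cap\pi^{-1}(\cJ)$ is dense in $\cT$. This set is contained in $\cS_J$ by definition, so $\cT\subset\overline{\cS_J}$, a contradiction. Therefore $\overline\cJ$ is strictly contained in the irreducible variety $\pi(\cT)$.
\end{proof}

\begin{remark}
The curve in Theorem \ref{main} cannot be arbitrary. Let $C\subset\mathbb P^4$ be a smooth intersection of three diagonal quadrics, a canonical curve of genus five. The singular quadrics in $\mathbb P I_2(C)$ form five lines. Near a point of rank four $\Sigma$ is smooth, so its tangent cones stay in one of these lines. Thus $\rho_p$ has rank at most two, and $C$ has no regular point.
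\end{remark}

We turn to torsion points. Write $z=\tau a+b$ with $a,b\in\mathbb R^g$, and let $\beta(\tau,z)=(a,b)$. The map $\beta:\cJ\times\CC^g\to\mathbb R^{2g}$ is a real analytic submersion whose fibers are the graphs of the sections $\sigma_{a,b}(\tau)=(\tau,\tau a+b)$. On $\cX_g$ it is defined locally, up to integral affine automorphisms of $\mathbb R^{2g}$.

\begin{lemma}\label{betti}
The restriction of $\beta$ to $\cS_J$ is a submersion on a dense open subset of the regular points, for the Euclidean topology.
\end{lemma}

\begin{proof}
For a smooth point $p=(\tau,z)$ of $\cS_J$ and any complex vector $a\in\CC^g$, consider
\[
\lambda_{p,a}:T_\tau\cJ\longrightarrow\left(T_\tau\cJ\oplus\CC^g\right)/T_p\cS_J\cong\CC^4,\qquad\dot\tau\longmapsto(\dot\tau,\dot\tau a).
\]
For a second point $p'=(\tau',z')$, put
\[
a(p,p')=(\tau-\overline{\tau'})^{-1}(z-\overline{z'}).
\]
Then $a(p,p)$ is the first component of $\beta(p)$. The map $\beta|_{\cS_J}$ is a submersion at $p$ exactly when $\cS_J$ is transverse to the fiber of $\beta$, that is, when $\lambda_{p,a(p,p)}$ is surjective.

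By Theorem \ref{square}, Corollary \ref{dc} and \eqref{central}, $\cS_J$ is smooth at $p_0$, with tangent space $\{dx=0,\ dc=0\}$. Hence
\[
\lambda_{p_0,a}(\dot\tau)=\bigl(x_1(\dot\tau a),\ x_2(\dot\tau a),\ x_3(\dot\tau a),\ dc(\dot\tau)\bigr).
\]
By (J1), the first three linear forms are, up to a constant, the quadratic differentials $x_i\cdot\sum_ja_j\omega_j$. These are independent when $a\neq0$. They vanish on $D_0\in\Sym^2Y$, while $dc(D_0)\neq0$. So $\lambda_{p_0,a}$ is surjective for every $a\neq0$.

Let $\Omega$ be a small ball around $p_0$ in $\cS_J$. It contains points $p'$ with $z'\neq0$, and for these $a(p_0,p')\neq0$. In holomorphic frames, some $4\times4$ minor $\mu(p,p')$ of $\lambda_{p,a(p,p')}$ is therefore not identically zero on $\Omega\times\Omega$. The function $\mu$ is holomorphic in $p$ and antiholomorphic in $p'$, so it is determined by its restriction to the diagonal. Thus the real analytic function $\mu(p,p)$ is nonzero on a dense open subset of $\Omega$.

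Regular points are dense, so $\beta|_{\cS_J}$ is a submersion at some regular point. The regular points form a connected complex manifold in $\cX_g$. The locus in it where $\beta$ is not a submersion is a proper closed real analytic subset, hence nowhere dense.
\end{proof}

\begin{proof}[Proof of Theorem \ref{torsion}]
The function $\theta[a,b](\tau,z)$ is the product of $\theta(\tau,z+\tau a+b)$ with a nowhere vanishing function. Hence $Z_{a,b}=\sigma_{a,b}^{-1}(\cS^4)$ as analytic subspaces of $\cH_g$.

Let $\mathcal U$ be the open set of Lemma \ref{betti}, and suppose that $p=(\tau,z)\in\mathcal U$ has rational coordinates $\beta(p)=(a,b)$. Since $p$ is regular, $Z_{a,b}=\sigma_{a,b}^{-1}(\cS_J)\subset\cJ$ near $\tau$. By transversality this is smooth of codimension four in $\cJ$. The unique component of $Z_{a,b}$ through $\tau$ is therefore generically reduced, has dimension $3g-7$, and lies in $\overline\cJ$.

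The map $\beta$ is open on $\mathcal U$. The reduced fractions with denominator $N$ become equidistributed modulo $1$ as $N\to\infty$, so $\beta(\mathcal U)$ contains a point of exact order $N$ for all large $N$. This proves the first assertion. Openness also shows that the points with rational coordinates are dense in $\mathcal U$, hence in $\cS_J$. Since $\cS_J\to\cJ$ is surjective, their images are dense in $\cJ$.
\end{proof}

Andreotti and Mayer also proved that the hyperelliptic Jacobians form a component of the locus where $\dim\Sing\Theta\geq g-3$. We finish with the one-point version of that statement, which holds for every hyperelliptic curve.

\begin{theorem}
Let $\tau$ be a period matrix of a hyperelliptic curve $C$, and let $z$ be a general singular point of $\Theta_\tau$. Near $p=(\tau,z)$, the scheme $\cS^3$ is smooth of dimension $3g-4$ and consists of singular points on hyperelliptic Jacobians.
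\end{theorem}

\begin{proof}
Let $\zeta:C\to\mathbb P^1$ be the double cover, and identify $V$ with the polynomials in $\zeta$ of degree at most $g-1$. We have $\Sigma=g^1_2+W_{g-3}$. Let $z$ correspond to $g^1_2+r_1+\dots+r_{g-3}$, where the $r_i$ are not Weierstrass points and the $\zeta(r_i)$ are finite and distinct. The lower coefficients of the monic polynomial $f=\prod_i(\zeta-\zeta(r_i))$ are local coordinates on $\Sigma$ at $z$.

By (J2), the Hessian along $\Sigma$ is a unit times the rank three quadric
\[
f\cdot(\zeta^2f)-(\zeta f)\cdot(\zeta f)\in\Sym^2V.
\]
As a symmetric polynomial in two variables, this quadric is $\frac12(\zeta_1-\zeta_2)^2f(\zeta_1)f(\zeta_2)$. The coefficients of $f(\zeta_1)f(\zeta_2)$ are all the monomials of degree at most two in our coordinates. Multiplication by $(\zeta_1-\zeta_2)^2$ is injective, so each of these coefficients is obtained by applying a linear form $D$ to the quadric. Hence $\rho_p$ is surjective. By Lemma \ref{tangent}, $\cS^3$ is smooth at $p$ of dimension
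\[
\frac{g(g+1)}2-\binom{g-1}2+(g-3)=3g-4.
\]
It contains the singular points on the nearby hyperelliptic Jacobians. These form an analytic set of dimension $(2g-1)+(g-3)=3g-4$ at $p$, so the two germs coincide.
\end{proof}

\end{document}
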